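\documentclass[onecolumn,aps,prd,nofootinbib,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Loss of Hyperbolicity near the $J=0$ Branch of Ghost-Free Quasidilaton Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the self-accelerating branch $J=0$ of ghost-free quasidilaton massive gravity, the vector kinetic coefficient $K_V$ is known to vanish in vacuum and with scalar or spectator Abelian matter. Whether the modes survive in the nonlinear theory was left open. We show that they do, and that their equations are not hyperbolic. Consider any exact solution near a generic cosmology on this branch, with arbitrary minimally coupled matter and no symmetry. At each point, either the vector kinetic matrix vanishes, or it is indefinite and there are complex characteristics in every spatial direction. In the second case no choice of time function makes the equations hyperbolic. The imaginary propagation speed diverges as $\epsilon^{-1/2}$, where $\epsilon$ is the strain between the two metrics. We construct exact Bianchi~I solutions of this kind arbitrarily close to the branch, find $K_V$ on them in closed form, and prove that they have both a ghost and unbounded growth rates. The result on characteristics also holds in dRGT gravity, where it extends the known instability of axisymmetric homogeneous vacua to inhomogeneous solutions with matter.
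\end{abstract}

\maketitle

\section{Introduction}

A small graviton mass could account for cosmic acceleration without dark energy. The de Rham--Gabadadze--Tolley (dRGT) theory~\cite{dRGT} provides such a mass without the Boulware--Deser ghost, but with a Minkowski fiducial metric it has no expanding flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) solutions~\cite{MassiveCosmo}. This motivated the quasidilaton~\cite{QD}, its extension~\cite{EQD}, and the ghost-free version without a quasidilaton kinetic term~\cite{GKM}. The last theory has two FLRW branches. On Branch~II, defined by $J=0$, two vector modes and one scalar lose their kinetic terms~\cite{GKM}. The same happens in dRGT gravity with general matter~\cite{GLM} and in its galileon extension~\cite{Andrews}.

Kulchoakrungsun and Samart~\cite{KS} recently showed that $K_V$ still vanishes on Branch~II after adding a canonical scalar, or a Maxwell or Proca field with zero background. They left two questions open. Can other matter, such as an isotropic gauge-field condensate, restore $K_V$? And are the modes absent from the nonlinear theory, or only from its linearization on FLRW?

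The closest earlier work on the second question concerns dRGT gravity. De Felice, G\"umr\"uk\c{c}\"uo\u{g}lu, Lin and Mukohyama~\cite{DGM,DGLM} perturbed axisymmetric Bianchi~I vacua and found a ghost at leading order in the anisotropy. We take from them the idea of probing the branch through nearby solutions. Ghosts also appear on vector backgrounds in the decoupling limit~\cite{KNT,TKN}. Characteristics on spherically symmetric self-accelerating solutions were found in Refs.~\cite{MHJM,MHM}, which showed that apparent pathologies can depend on the slicing. On general backgrounds, Ref.~\cite{DSWZ} gives a characteristic matrix, and Ref.~\cite{RKTW} shows for two of the three mass terms that the helicity-2 modes are luminal. The latter identifies the helicity-1 and helicity-0 characteristics as an open problem.

Here we answer both questions for generic Branch~II cosmologies. No minimally coupled matter restores $K_V$ on FLRW; this is a short extension of Ref.~\cite{GLM}. Our main result, in Sec.~\ref{sec:general}, covers every solution in a neighborhood of the branch. Wherever the vector kinetic term is nonzero, it is indefinite and the equations are not hyperbolic. Thus inhomogeneity, matter and a change of slicing all fail to give a healthy region near Branch~II.

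Section~\ref{sec:theory} defines the theory, and Sec.~\ref{sec:bg} describes exact solutions near Branch~II. Section~\ref{sec:pert} sets up their perturbations, which we analyze in Sec.~\ref{sec:kin}. We interpret the results in Sec.~\ref{sec:interp} and summarize in Sec.~\ref{sec:sum}.

We use signature $(-,+,+,+)$, and dots denote proper-time derivatives. Frame indices $a,b$ run over $0$--$3$ and $i,j$ over $1$--$3$; sums involving eigenvalues are written explicitly. We write $e_n$ for the $n$th elementary symmetric polynomial of a matrix.

\section{Extended quasidilaton theory}
\label{sec:theory}

The action of Refs.~\cite{GKM,KS} is
\begin{equation}
S=\frac{\Mp^2}{2}\int d^4x\sqrt{-g}\,\big[R+2m^2U(\XX)\big]
+\int d^4x\sqrt{-g}\,\mathcal{L}_{\rm matter}(g,\psi,\partial\psi),
\end{equation}
where $U=e_2(1-\XX)+\alpha_3e_3(1-\XX)+\alpha_4e_4(1-\XX)$ and
\begin{equation}
\XX=\sqrt{g^{-1}F},\qquad
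F_{\mu\nu}=e^{2\sigma}\eta_{\alpha\beta}\partial_\mu\phi^\alpha\partial_\nu\phi^\beta
-\frac{\alpha_\sigma}{m^2}\partial_\mu\sigma\partial_\nu\sigma .
\end{equation}
The tensor $F$ is the induced metric of a brane embedded in five dimensions with coordinates $(\phi^\alpha,\sigma)$. By minimal matter we mean any covariant $\mathcal{L}_{\rm matter}$ of the form shown. This includes scalars, fluids, solids and non-Abelian gauge fields.

Let $\XX$ have eigenvalues $\lambda_a>0$ in a $g$-orthonormal frame $(u,n_1,n_2,n_3)$, with $u$ timelike. The potential $U$ is symmetric in the $\lambda_a$ and affine in each. For $\{a,b,c,d\}=\{0,1,2,3\}$ define
\begin{equation}
J_{ab}=-\frac{\partial U}{\partial\lambda_a}\bigg|_{\lambda_b=0}
=(3+3\alpha_3+\alpha_4)-(1+2\alpha_3+\alpha_4)(\lambda_c+\lambda_d)
+(\alpha_3+\alpha_4)\lambda_c\lambda_d .
\label{Jab}
\end{equation}
We also write $U=-\rho_X+\lambda_0Q$, where $\rho_X$ and $Q$ depend only on the $\lambda_i$, and set
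\begin{equation}
J_i=J_{0i}=\frac{\partial\rho_X}{\partial\lambda_i},\qquad
\JJ=\sum_iJ_i\,n_i\otimes n_i .
\end{equation}
When all $\lambda_i=X$, the quantities $\rho_X$, $Q$ and $J_i$ reduce to the functions $\rho_X$, $Q$ and $J(X)$ of Ref.~\cite{KS}.

The mass term has stress tensor $\Mp^2m^2\Theta$, where $\Theta=U-\XX\,\partial U/\partial\XX$ has eigenvalues $U|_{\lambda_a=0}$. Hence
\begin{equation}
\Theta=-\rho_X+\JJ(\XX-\lambda_0),\qquad \JJ u=0,\qquad
\delta\rho_X=\tr(\JJ\,\delta\XX).
\label{Theta}
\end{equation}
Minimal matter is separately conserved, so every solution obeys $\nabla_\mu\Theta^{\mu\nu}=0$.

\section{Background evolution}
\label{sec:bg}

\subsection{FLRW solutions}

On flat FLRW, with $\phi^0=\phi(t)$ and $\phi^i=x^i$, the eigenvalues are $\lambda_i=X=e^\sigma/a$ and $\lambda_0=rX$. Conservation of $\Theta$ gives $JX(\dot\sigma-rH)=0$. On Branch~II, $X$ is a constant root of $J$ and $\dot\sigma=H$.

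From now on $X$, $r$ and $H$ refer to a fixed Branch~II solution, and $\rho_*$, $Q_*$ are its values of $\rho_X$, $Q$. We call it generic at a given time if
\begin{equation}
\alpha_\sigma\,Q_*\,J_{,X}\,H\,(r-1)\neq0,
\label{generic}
\end{equation}
and we assume this throughout. The factors $Q_*$ and $J_{,X}$ can vanish only on the parameter curves $\alpha_4=3\alpha_3^2/4$ and $\alpha_4=1+\alpha_3+\alpha_3^2$, respectively. At $r=1$ the Branch~I condition $\dot\sigma=rH$ holds as well. Equation~\eqref{Jab} gives
\begin{equation}
m^2XJ_{ij}=\tfrac12m^2X^2(r-1)J_{,X}\equiv M_T^2\neq0,
\label{MT}
\end{equation}
which is the squared tensor mass. It may have either sign.

\subsection{Solutions without symmetry}

We say that a smooth solution is near Branch~II at a point $x$ if, in some coordinates, $g$, $\phi^\alpha$, $\sigma$ and their first three derivatives at $x$ are close to those of the reference solution. Since $r\ne1$, the eigenvalue $\lambda_0$ is then simple, so $u$ and $\JJ$ are smooth. The frame $n_i$ exists because $\XX$ is symmetric on the Euclidean space orthogonal to $u$. Define the strain by
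\begin{equation}
s_i=\lambda_i/X-1,\qquad \epsilon=\max_i|s_i(x)| .
\end{equation}
All $O(\epsilon)$ estimates below are uniform in the neighborhood. We do not assume that derivatives of the strain are $O(\epsilon)$.

Contracting $\nabla_\mu\Theta^{\mu\nu}=0$ with $u$ and using Eq.~\eqref{Theta} gives the exact sum rule
\begin{equation}
\sum_iJ_iw_i=0,\qquad
w_i=n_i\cdot(\nabla_u\XX)n_i+(\lambda_i-\lambda_0)\,n_i\cdot\nabla_{n_i}u .
\label{sumrule}
\end{equation}
Its axisymmetric homogeneous form appears in Ref.~\cite{DGM}. On Branch~II every $w_i$ equals $XH(1-r)\ne0$, so nearby they share one sign. Therefore the $J_i$ either all vanish or include both signs.

By Eq.~\eqref{Jab}, $J_1=\frac12XJ_{,X}(s_2+s_3)+O(\epsilon^2)$, and cyclically. The linear part of this map is invertible, so the $J_i$ all vanish only if $\epsilon=0$. Thus
\begin{equation}
\epsilon>0\quad\Longrightarrow\quad \min_iJ_i<0<\max_iJ_i .
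\label{signs}
\end{equation}
As the solution approaches Branch~II at $x$, Eq.~\eqref{sumrule} also gives
\begin{equation}
\sum_is_i=o(\epsilon),\qquad m^2J_i=\frac{M_T^2\,s_i}{X(1-r)}+o(\epsilon).
\label{Js}
\end{equation}

\subsection{Bianchi I solutions}
\label{sec:bianchi}

We now show that solutions with $\epsilon>0$ exist. Take $ds^2=-dt^2+\sum_ia_i^2(dx^i)^2$ and $H_i=\dot a_i/a_i$, with $\phi^0=\phi(t)$, $\phi^i=x^i$ and $\sigma=\sigma(t)$. Matter is absent or is a homogeneous canonical scalar $\chi$. Then $\lambda_i=e^\sigma/a_i$ and $\lambda_0^2=e^{2\sigma}\dot\phi^2+\alpha_\sigma\dot\sigma^2/m^2$.

The $\phi$ equation says that $P=a_1a_2a_3Qe^{2\sigma}\dot\phi/\lambda_0$ is constant, and we fix $P$ at its reference value. The ratio $v=\dot\sigma/\lambda_0$ then obeys
\begin{equation}
\frac{\alpha_\sigma}{m^2}v^2=1-\left(\frac{P}{a_1a_2a_3Qe^\sigma}\right)^2 .
\end{equation}
On Branch~II, $v=H/(rX)\neq0$, so nearby $v$ is a smooth function of $(a_i,\sigma)$. The sum rule becomes the constraint
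\begin{equation}
\Psi\equiv\sum_iJ_i(\lambda_iv-H_i)=0 .
\end{equation}
On Branch~II its derivatives are
\begin{equation}
\partial\Psi/\partial H_i=0,\qquad \partial\Psi/\partial\sigma=3XJ_{,X}H(1-r)/r\neq0 .
\label{dPsi}
\end{equation}

The spatial Einstein equations give $\dot H_i$ as affine functions of $\lambda_0$, and $\dot\sigma=\lambda_0v$. By Eq.~\eqref{dPsi}, the condition $\dot\Psi=0$ can be solved smoothly for $\lambda_0$. We obtain a smooth system of ordinary differential equations for $(a_i,H_i,\sigma,\chi,\dot\chi)$.

Choose any small initial anisotropies in $a_i$ and $H_i$. The implicit function theorem lets us solve $\Psi=0$ and the Friedmann constraint for $\sigma$ and the mean of the $H_i$, because their Jacobian on Branch~II is diagonal and nonsingular. The evolution preserves $\Psi=0$, so $\Theta$ is conserved, and the Bianchi identity preserves the Friedmann constraint. Finally, $u_\nu\nabla_\mu\Theta^{\mu\nu}$ is a linear combination of the $\phi$ and $\sigma$ equations, and the coefficient of the latter is proportional to $\dot\sigma\ne0$. All field equations therefore hold.

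These exact solutions depend smoothly on the initial anisotropy. As it is scaled to zero, they tend to Branch~II with all derivatives on a fixed time interval.

\section{Perturbations about a general solution}
\label{sec:pert}

\subsection{Metric, St\"uckelberg, and matter variables}

Let $h_{\mu\nu}=\delta g_{\mu\nu}$. We split the displacement $(\delta\phi^\alpha,\delta\sigma)$ of the brane into a tangential part $\xi^\mu$ and a normal part $\zeta$, so that
\begin{equation}
\delta F_{\mu\nu}=\mathcal{L}_\xi F_{\mu\nu}+2\zeta K_{\mu\nu},
\end{equation}
where $K_{\mu\nu}$ is the extrinsic curvature of the brane. We then write
\begin{equation}
\xi^\mu=(\XX^{-1})^{\mu\nu}(A_\nu+\partial_\nu\pi).
\label{Api}
\end{equation}
Here $A_\mu$ and $\pi$ describe the helicity-1 and helicity-0 gravitons. They have the redundancy $A\to A+d\theta$, $\pi\to\pi-\theta$. Matter perturbations are denoted $\delta\psi$.

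\subsection{Expansion of the mass term}

Suppose that a vielbein of the perturbed $F$, expressed in a $g$-orthonormal frame, is $E={\rm diag}(\lambda_a)+W$. Then $g^{-1}F=E^\dagger E$, where $\dagger$ is the Lorentzian adjoint. We claim that
\begin{equation}
U\big(\sqrt{E^\dagger E}\big)=U(E)+\sum_i\frac{J_i(W_{0i}-W_{i0})^2}{2(\lambda_0+\lambda_i)}
-\sum_{i<j}\frac{J_{ij}(W_{ij}-W_{ji})^2}{2(\lambda_i+\lambda_j)}+O(W^3).
\label{expand}
\end{equation}

The difference $U(\sqrt{E^\dagger E})-U(E)$ vanishes for $W=W^\dagger$. It is also invariant under $W\to W^\dagger$, since $E^\dagger E$ and $EE^\dagger$ are similar. To second order it is therefore a quadratic form in $W-W^\dagger$. Reflections of the frame vectors forbid cross terms between different index pairs.

To find the coefficients, take a single off-diagonal entry $W^a{}_b=w$, which leaves $U(E)$ unchanged. The $ab$ block of $\sqrt{E^\dagger E}$ has determinant $\lambda_a\lambda_b$ and trace $\sqrt{(\lambda_a+\lambda_b)^2\pm w^2}$, with the upper sign for a spatial pair. At fixed determinant, $U$ is affine in this trace with slope $-J_{ab}$. This proves Eq.~\eqref{expand}.

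The two-derivative terms in $A_\mu$ follow by freezing the background, so that $W_{ab}=\partial_bA_a$. Then $U(E)$ is a constant plus a total derivative, and
\begin{equation}
L_{AA}=\frac{\Mp^2m^2}{2}\bigg[\sum_i\frac{J_i\,\mathcal{F}_{0i}^2}{\lambda_0+\lambda_i}
-\sum_{i<j}\frac{J_{ij}\,\mathcal{F}_{ij}^2}{\lambda_i+\lambda_j}\bigg],
\qquad \mathcal{F}=dA .
\label{LAA}
\end{equation}
This Maxwell structure on constant backgrounds was observed by Mirbabayi~\cite{Mirbabayi}. We call ${\rm diag}[J_i/(\lambda_0+\lambda_i)]$ the vector kinetic matrix.

\subsection{Derivative counting and gauge freedom}
\label{sec:count}

Equation~\eqref{LAA} alone does not determine propagation, because $A_\mu$ mixes with $\pi$. Let $D$ be the operator of the full linearized equations. It is real and formally self-adjoint, since the background is a solution.

The blocks $D_{hh}$, $D_{AA}$ and $D_{\zeta\zeta}$ have order two. The $\xi$ equation is the linearization of $\nabla_\mu\Theta^{\mu\nu}=0$, so $D_{Ah}$ and $D_{A\zeta}$ have order at most one. The block $D_{h\zeta}$ is algebraic. Matter mixes only with $h$, with at most one derivative.

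The blocks involving $\pi$ follow from $A\to d\pi$. Thus $D_{h\pi}$ and $D_{\zeta\pi}$ have order at most two. So does $D_{A\pi}$, because Eq.~\eqref{LAA} annihilates gradients. Its divergence $D_{\pi\pi}$ has order at most three. A real self-adjoint scalar operator cannot have odd order, so $D_{\pi\pi}$ also has order at most two. This is closely related to the covariant constraints of Refs.~\cite{DSWZ,BDS}.

The system therefore has a principal symbol quadratic in $k_\mu=(-\omega,\mathbf{k})$, in which matter forms a separate block. The gravitational block depends continuously on the background data used to define nearness. Its $A_\mu$ rows are transverse to $k_\mu$ because $D_{\pi\pi}$ has no third-order part. Its $h_{\mu\nu}$ rows are transverse by the Bianchi identity and because $D_{A\pi}$ has no third-order part.

For $\omega\neq0$ we may then set $h_{0\mu}=A_0=0$ in the frame $(u,n_i)$. This fixes the gauge of the symbol completely, and the dropped rows follow from the others. What remains is a symmetric $11\times11$ matrix $\mathcal{P}(\omega,\mathbf{k})$ acting on $(h_{ij},\zeta,\pi,A_i)$. We will see that $\det\mathcal{P}$ does not vanish identically. Its zeros with $\omega\ne0$ are thus physical characteristics.

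\section{Quadratic action and kinetic coefficients}
\label{sec:kin}

\subsection{FLRW benchmark with arbitrary matter}

When $J(X)=0$, the potential can be written exactly as
\begin{equation}
U=-\rho_*+\frac{Q_*}{X^3}\det\XX+\frac{J_{,X}}{2X}\,e_3(\XX-X)+c_4\,e_4(\XX-X)
\label{split}
\end{equation}
for some constant $c_4$. Indeed, $U$ minus the first two terms has the form $\sum_nc_ne_n(\XX-X)$. It vanishes at $\lambda_i=X$ for all $\lambda_0$, so $c_0=c_1=0$. Computing $J_{ab}$ from this expansion gives $J=c_2X$, so $c_2=0$, and then $J_{,X}=2c_3X$.

The first term of Eq.~\eqref{split} is a cosmological constant. The second gives the Nambu--Goto action $\int\sqrt{-F}$. On Branch~II the matrix $\XX-X$ has rank one, so the $e_3$ term starts at second order and the $e_4$ term at third. The Nambu--Goto action is therefore stationary by itself, and its second variation depends only on $\zeta$. We obtain
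\begin{align}
S^{(2)}&=S^{(2)}_{\rm GR+\Lambda}[h,\delta\psi]+S^{(2)}_{\rm NG}[\zeta]
+\Mp^2\int d^4x\,a^3M_T^2\,e_2(\delta s),\label{S2}\\
\delta s_{ij}&=\partial_{(i}\delta\phi_{j)}+\delta\sigma\,\delta_{ij}-\frac{h_{ij}}{2a^2}.
\label{ds}
\end{align}
The kinetic term in $S^{(2)}_{\rm NG}$ is a nonzero multiple of $Q_*F^{\mu\nu}\partial_\mu\zeta\partial_\nu\zeta$.

In the vector sector $\delta s_{ij}=\partial_{(i}\Pi_{j)}$, where $\Pi_i$ is the gauge-invariant St\"uckelberg vector of Ref.~\cite{KS}. It appears only through $-\frac14\Mp^2a^3M_T^2k^2|\Pi_i|^2$. Hence $K_V=0$ for all minimal matter. A gauge-field condensate can mix with the shift, but it cannot mix with $\Pi_i$.

\subsection{Bianchi I backgrounds}
\label{sec:KV}

On the solutions of Sec.~\ref{sec:bianchi}, consider perturbations that depend on $(t,x^3)$, are odd under $x^1\to-x^1$, and are even under $x^2\to-x^2$. These are $h_{01}$, $h_{13}$ and $\delta\phi^1=\Pi$, and they decouple from all others by symmetry. For $k\neq0$ we fix the gauge completely by $h_{13}=0$. We write the remaining metric perturbation as $dx^1\to dx^1+B\,dt$.

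The scalar matter action does not depend on $B$. The Einstein--Hilbert term gives the usual Kaluza--Klein field-strength term for $B$. In Eq.~\eqref{expand}, the only nonzero entries of $W$ are
\begin{equation}
W^1{}_0=\lambda_1a_1(\dot\Pi-B),\qquad W^1{}_3=\lambda_1a_1\,\partial_3\Pi/a_3 ,
\end{equation}
and $U(E)$ is unperturbed because $E$ is triangular. With $p=k/a_3$, the Lagrangian of a real Fourier mode is
\begin{equation}
L=\frac{\Mp^2}{4}a_1^3a_2a_3\big[p^2B^2+\mu(\dot\Pi-B)^2-M_{13}^2p^2\Pi^2\big],
\quad
\mu=\frac{2m^2\lambda_1^2J_1}{\lambda_0+\lambda_1},\quad
M_{13}^2=\frac{2m^2\lambda_1^2J_{13}}{\lambda_1+\lambda_3}.
\end{equation}
The shift equation gives $B=\mu\dot\Pi/(p^2+\mu)$. Substituting it, and writing $\mathcal{N}=a_1^3a_2a_3p^2$, we find
\begin{equation}
L=\frac{\Mp^2}{4}\mathcal{N}\big[K_V\dot\Pi^2-M_{13}^2\Pi^2\big],\qquad
K_V=\frac{2m^2\lambda_1^2J_1}{2m^2\lambda_1^2J_1+p^2(\lambda_0+\lambda_1)} .
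\label{KV}
\end{equation}
This is exact in the anisotropy and in $k$. On FLRW it reduces to the coefficient of Refs.~\cite{GKM,KS}.

For $p^2>|\mu|$, $K_V$ has the sign of $J_1$, and any axis can be labeled $1$. By Eq.~\eqref{signs}, one polarization is therefore a ghost whenever $\epsilon>0$.

Since $M_{13}^2$ is close to $M_T^2$, Eq.~\eqref{signs} also lets us choose the axis so that $\Gamma^2\equiv-M_{13}^2/K_V>0$ on some time interval. The equation of motion then shows that $I=\mathcal{N}|K_V|\Pi\dot\Pi$ satisfies
\begin{equation}
\dot I=\mathcal{N}\big(|K_V|\dot\Pi^2+|M_{13}^2|\Pi^2\big)\ge2\Gamma I,
\qquad\text{so}\qquad
I(t)\ge I(t_0)\exp\Big(2\int_{t_0}^t\Gamma\,dt'\Big).
\label{growth}
\end{equation}
No WKB approximation is involved. Take $I(t_0)>0$. Since $\Gamma$ grows linearly with $k$, no Sobolev norm of the data bounds the solution, and the linearized Cauchy problem is ill posed.

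The instability is also fast at fixed $k$. Scale the initial anisotropy of the $a_i$ to zero along a fixed direction with $s_1(1-r^2)<0$ at first order. By smooth dependence, $s_1$ keeps its sign on a fixed interval, where Eq.~\eqref{Js} gives
\begin{equation}
\Gamma^2=\frac{|1-r^2|}{2|s_1|}\,p^2\,[1+o(1)]\longrightarrow\infty .
\label{Gamma}
\end{equation}

\subsection{Backgrounds without symmetry}
\label{sec:general}

We now establish our main result.

\begin{quote}
\emph{Every generic point of a Branch~II solution has a neighborhood with the following property. Let a smooth solution, with any minimal matter, lie in this neighborhood at $x$. If $\epsilon=0$, the vector kinetic matrix vanishes at $x$. If $\epsilon>0$, it is indefinite, $\det\mathcal{P}\not\equiv0$, and for every real $\mathbf{k}\neq0$ there is a physical characteristic with}
\begin{equation}
{\rm Im}\,\omega\ \ge\ \frac12\sqrt{\frac{|1-r^2|}{\epsilon}}\;|\mathbf{k}| .
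\label{main}
\end{equation}
\end{quote}

The statements about the kinetic matrix follow from Eqs.~\eqref{signs} and~\eqref{LAA}. To prove the rest we study $\mathcal{P}$ at $|\mathbf{k}|\sim\sqrt\epsilon\,|\omega|$. The obstacle is the term $C_i\omega^2$ in the $A_i$--$\pi$ entry. It involves background gradients, which could be much larger than $\sqrt\epsilon$ and would then dominate. We first show that the background equations prevent this.

\paragraph{The mixing coefficient.}
We claim that $C_i=O(\epsilon)$. At $x$ we have $\JJ=O(\epsilon)$. Differentiating $\JJ u=0$, and inserting Eq.~\eqref{Theta} into $\nabla_\mu\Theta^\mu{}_\nu=0$, gives
\begin{equation}
(\nabla_\mu\JJ)u=O(\epsilon),\qquad
(\nabla_\mu\JJ^\mu{}_\rho)(\XX-\lambda_0)^\rho{}_\nu=O(\epsilon).
\label{gradJ}
\end{equation}
Varying $\Theta u=-\rho_Xu$ at fixed $g$ gives, at every point,
\begin{equation}
\delta\Theta\,u=-\tr(\JJ\,\delta\XX)\,u-\JJ(\XX-\lambda_0)\,\delta u .
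\label{dTheta}
\end{equation}

Up to a constant factor, $D_{\pi A}A=\nabla_\mu[(\XX^{-1})^\mu{}_\nu\nabla_\rho\delta\Theta^{\rho\nu}]$. This operator has order at most two, so we can extract $C_i$ with the test field $A=\tau^2b/2$. Here $\tau(x)=0$, $\nabla_\mu\tau=-u_\mu$ at $x$, and $b$ is a unit vector orthogonal to $u$ at $x$. Then
\begin{equation}
\delta F=\tau F_1+\tau^2F_2,\qquad F_1=d\tau\otimes\XX b+\XX b\otimes d\tau .
\end{equation}
Let $\Theta_n$, $\XX_n$ and $u_n$ be the algebraic variations produced by $F_n$.

At $x$, $F_1$ and $\XX_1$ have only time-space components, so they just boost the eigenframe. Equation~\eqref{Theta} then gives $\Theta_1=O(\epsilon)$ there. Differentiating $\delta\Theta=\tau\Theta_1+\tau^2\Theta_2$, we find at $x$
\begin{equation}
D_{\pi A}A=\frac{2}{\lambda_0}\,u\cdot\Theta_2u
-\big(\lambda_0^{-1}+\XX^{-1}\big)^\mu{}_\nu\nabla_\mu(\Theta_1u)^\nu+O(\epsilon).
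\end{equation}
The first term is $O(\epsilon)$ by Eq.~\eqref{dTheta}. For the second, Eq.~\eqref{dTheta} gives
\begin{equation}
\nabla_\mu(\Theta_1u)=-\tr\big[(\nabla_\mu\JJ)\XX_1\big]u
-(\nabla_\mu\JJ)(\XX-\lambda_0)u_1+O(\epsilon).
\end{equation}
The trace involves only time-space components of $\nabla_\mu\JJ$, which are $O(\epsilon)$ by Eq.~\eqref{gradJ}. The other term is contracted with $\lambda_0^{-1}+\XX^{-1}$. Up to $O(\epsilon)$, this matrix is a combination of $u^\mu u_\nu$ and $\delta^\mu_\nu$, and the two contractions are bounded by the two parts of Eq.~\eqref{gradJ}. Hence $C_i=O(\epsilon)$.

\paragraph{The symbol on Branch~II.}
The remaining entries are needed only on the reference solution. With $A_0=0$, Eqs.~\eqref{Api} and~\eqref{ds} give
\begin{equation}
X\,\delta s_{ij}=a^{-2}\big(\partial_{(i}A_{j)}+\partial_i\partial_j\pi\big)
-\beta\dot\pi\,\delta_{ij}+\dots,\qquad \beta=H/r,
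\end{equation}
where the omitted terms contain $h$ and $\zeta$ without derivatives. After integration by parts, and in orthonormal components,
\begin{equation}
e_2(\delta s)=\frac{1}{4X^2}\big[-(\nabla\times\mathbf{A})^2
-8\beta\dot\pi\,\nabla\cdot\mathbf{A}+12\beta^2\dot\pi^2\big]+\dots .
\label{e2}
\end{equation}
The two-derivative terms omitted here have the forms $h\,\partial_i\partial_j\pi$, $\zeta\nabla^2\pi$ and $(\nabla\pi)^2$. They contain neither $\mathbf{A}$ nor time derivatives.

At $\mathbf{k}=0$, the rest of Eq.~\eqref{S2} contributes nonzero multiples of $\dot h_{ij}\dot h_{ij}-(\dot h_{ii})^2$ and $\dot\zeta^2$. Both forms are nondegenerate.

\paragraph{The characteristic equation.}
Suppose the statement fails in every neighborhood. Then it fails along a sequence of solutions and points tending to Branch~II, with $\epsilon>0$, for some unit directions $\mathbf{q}$. Pass to a subsequence on which $\mathbf{q}$ converges and ${\rm diag}(s_i)/\epsilon\to\hat s$. By Eq.~\eqref{Js}, $\hat s$ is traceless, and its operator norm is one.

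Set $\mathbf{k}=\sqrt\epsilon\,\mathbf{q}$, and multiply the $A_i$ rows and columns of $\mathcal{P}$ by $\epsilon^{-1/2}$. The entries converge as follows.
\begin{itemize}
\item The $A$--$A$ block is given exactly by Eq.~\eqref{LAA}. Its limit follows from Eqs.~\eqref{MT} and~\eqref{Js}.
\item The $A$--$\pi$ entries have the form $\epsilon^{-1/2}C_i\omega^2+C_{ij}\omega q_j+O(\sqrt\epsilon)$. The first term tends to zero, and $C_{ij}$ tends to its value in Eq.~\eqref{e2}.
\item The $A$--$h$ and $A$--$\zeta$ entries vanish. All other entries tend to their Branch~II values at $\mathbf{k}=0$.
\end{itemize}
In the limit, $(h_{ij},\zeta)$ decouple and contribute a nonzero multiple of $\omega^{14}$ to the determinant. The $(\mathbf{A},\pi)$ block becomes a nonzero multiple of
\begin{equation}
\begin{pmatrix}
\dfrac{2\omega^2\hat s}{1-r^2}-1+\mathbf{q}\mathbf{q}^T & 4\beta\omega\,\mathbf{q}\\[2ex]
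4\beta\omega\,\mathbf{q}^T & 12\beta^2\omega^2
\end{pmatrix}.
\end{equation}
Eliminating $\pi$, we obtain
\begin{equation}
\epsilon^{-3}\det\mathcal{P}(\omega,\sqrt\epsilon\,\mathbf{q})\ \longrightarrow\
c\,\omega^{16}\det\left[\frac{2\omega^2\hat s}{1-r^2}-G\right],
\qquad G=1+\tfrac13\mathbf{q}\mathbf{q}^T,
\label{limit}
\end{equation}
with $c\neq0$. The convergence holds for each coefficient of this polynomial in $\omega$. The limit is not identically zero, since $\det G=4/3$.

The nonzero roots of the limit are $\omega^2=(1-r^2)/(2\nu)$, where $\nu$ is a nonzero eigenvalue of $G^{-1/2}\hat sG^{-1/2}$. Since $\hat s$ is traceless and nonzero, Sylvester's law of inertia shows that both signs of $\nu$ occur. Since $G\ge1$, we have $|\nu|\le1$. There is therefore a root $\omega=iy$ with $y\ge\sqrt{|1-r^2|/2}$.

By Hurwitz's theorem, late members of the sequence have a root with ${\rm Im}\,\omega>\frac12\sqrt{|1-r^2|}$ at $|\mathbf{k}|=\sqrt\epsilon$. By homogeneity this is Eq.~\eqref{main}, which contradicts the choice of sequence. This completes the proof.

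\paragraph{Application to dRGT gravity.}
For dRGT gravity with a fixed flat FLRW fiducial metric, the field $\zeta$ is absent and every other step is unchanged. The result then holds whenever $J_{,X}H(r-1)\neq0$.

This provides an independent check. For the axisymmetric strain ${\rm diag}(-2s,s,s)$, with transverse momentum $k_T$, Eq.~\eqref{limit} gives
\begin{equation}
\omega^2=\frac{1-r^2}{2s}k^2,\qquad
\omega^2_\pm=\frac{1-r^2}{24s}\Big[2k^2+3k_T^2\pm\sqrt{(2k^2+3k_T^2)^2+96k^4}\Big].
\end{equation}
The radicand equals $(10k^2+k_T^2)^2-8(k^2-k_T^2)k_T^2$. These are exactly the three dispersion relations found for the extra modes in Eqs.~(16) and~(22) of Ref.~\cite{DGM}.

\section{Interpretation of the $J=0$ branch}
\label{sec:interp}

Reference~\cite{KS} asked whether Branch~II is strongly coupled or is a branch on which constraints remove the missing modes. The second possibility is now excluded. The branch is a limit of exact solutions on which $K_V\neq0$. When all three eigenvalues of $\hat s$ are nonzero, Eq.~\eqref{limit} has three pairs of nonzero roots, so the missing scalar returns along with both vectors.

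The loss of hyperbolicity does not depend on the slicing. Let $N$ be any nonzero real covector, and choose a real two-plane containing $N$ and $u$. Equation~\eqref{main} holds in every spatial direction, so the complexified plane contains a characteristic covector that is not a multiple of a real one. It is proportional to $N'+zN$, with $N'$ real and ${\rm Im}\,z\neq0$. Hyperbolicity with respect to $N$ would require $z$ to be real.

A nearby solution can avoid this only by having $\epsilon=0$ throughout. Its vector kinetic matrix then vanishes, and the mass term acts as an exact cosmological constant. This case is fragile. By Eq.~\eqref{ds}, a tensor mode $h_{ij}=a^2\gamma_{ij}$ produces the strain $-\gamma_{ij}/2$. A smooth family of solutions that leaves Branch~II along a gravitational wave therefore has complex characteristics at arbitrarily small amplitude.

A cutoff on spatial momentum does not help, since Eq.~\eqref{Gamma} diverges at fixed $k$. In an effective theory, the growth rate eventually exceeds the frequency cutoff. The evolution then depends on operators outside the action studied here.

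\section{Summary and discussion}
\label{sec:sum}

On exact FLRW, no minimally coupled matter gives the Branch~II vectors a kinetic term. Any small strain does give them one, but energy conservation forces it to be indefinite. The characteristic equation then has complex roots in every direction. Their leading form depends only on the strain and on $r$; the graviton mass, the couplings and the matter content drop out. On Bianchi~I solutions we confirmed the instability with an exact action and an explicit growth bound.

These results have definite limits. They concern the classical equations near a Branch~II solution satisfying Eq.~\eqref{generic}. We have not treated the exceptional cases of that condition, regions of large strain or large gradients, or matter coupled to the fiducial metric. On inhomogeneous backgrounds we proved the failure of hyperbolicity, while explicit growing solutions were constructed only on Bianchi~I.

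The argument does not affect Branch~I. There the weights $w_i$ in Eq.~\eqref{sumrule} vanish on FLRW, so all three $J_i$ can remain positive under small deformations.

\begin{thebibliography}{99}
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys. Rev. Lett. \textbf{106}, 231101 (2011), arXiv:1011.1232.
\bibitem{MassiveCosmo} G.~D'Amico \emph{et al.}, Phys. Rev. D \textbf{84}, 124046 (2011), arXiv:1108.5231.
\bibitem{QD} G.~D'Amico, G.~Gabadadze, L.~Hui and D.~Pirtskhalava, arXiv:1206.4253.
\bibitem{EQD} A.~De Felice and S.~Mukohyama, arXiv:1306.5502.
\bibitem{GKM} A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, K.~Koyama and S.~Mukohyama, arXiv:1707.02004.
\bibitem{GLM} A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, C.~Lin and S.~Mukohyama, JCAP \textbf{03} (2012) 006, arXiv:1111.4107.
\bibitem{Andrews} M.~Andrews, K.~Hinterbichler, J.~Stokes and M.~Trodden, arXiv:1306.5743.
\bibitem{KS} E.~Kulchoakrungsun and D.~Samart, arXiv:2608.13529.
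\bibitem{DGM} A.~De Felice, A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu and S.~Mukohyama, Phys. Rev. Lett. \textbf{109}, 171101 (2012), arXiv:1206.2080.
\bibitem{DGLM} A.~De Felice, A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, C.~Lin and S.~Mukohyama, arXiv:1303.4154.
\bibitem{KNT} K.~Koyama, G.~Niz and G.~Tasinato, arXiv:1110.2618.
\bibitem{TKN} G.~Tasinato, K.~Koyama and G.~Niz, arXiv:1210.3627.
\bibitem{MHJM} P.~Motloch, W.~Hu, A.~Joyce and H.~Motohashi, arXiv:1505.03518.
\bibitem{MHM} P.~Motloch, W.~Hu and H.~Motohashi, arXiv:1603.03423.
\bibitem{DSWZ} S.~Deser, M.~Sandora, A.~Waldron and G.~Zahariade, Phys. Rev. D \textbf{90}, 104043 (2014), arXiv:1408.0561.
\bibitem{RKTW} C.~de Rham, J.~Ko\.zuszek, A.~J.~Tolley and T.~Wiseman, arXiv:2604.22418.
\bibitem{Mirbabayi} M.~Mirbabayi, arXiv:1112.1435.
\bibitem{BDS} L.~Bernard, C.~Deffayet and M.~von Strauss, arXiv:1410.8302.
\end{thebibliography}

\end{document}
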